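\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\rr{{\mathbb R}}
\def\DD{{\mathbb D}}
\def\FF{{\mathbb F}}
\def\Ac{{\cal A}}
\def\Bc{{\cal B}}
\def\Ec{{\cal E}}
\def\Hc{{\cal H}}
\def\Nc{{\cal N}}
\def\Sc{{\cal S}}
\def\Tc{{\cal T}}
\def\Vc{{\cal V}}
\def\Rt{\widetilde{R}}
\def\eh{\hat{e}}
\def\nat{\natural}
\def\dd{\mathbf{d}}
\def\ww{\mathbf{w}}
\def\hotimes{\hat{\otimes}}
\def\cinfc{C^{\infty}_c}
\def\ch{\mathrm{ch}}
\def\Op{\mathrm{Op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cqfd}{\hfill\rule{1ex}{1ex}\medskip}
\newcommand{\proof}{\noindent{\it Proof:} }

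\begin{document}

\begin{center}
{\large\bf A MCKEAN--SINGER PROOF OF THE EQUIVARIANT\\[1mm]
INDEX THEOREM IN ENTIRE CYCLIC COHOMOLOGY}
\vskip 0.6cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a proper cocompact action of a locally compact group, Perrot proved that the entire Chern character of the index of an invariant first order elliptic operator is the cup-product of a bivariant JLO cocycle with the Chern character of the cut-off idempotent. We give a direct proof, for all admissible completions of the group algebra and in both parities. The cocycle is evaluated on the idempotent first. A bounded perturbation of the operator then turns the result into a McKean--Singer supertrace, which is the Chern character of an explicit representative of the index. Neither the retraction of the bivariant Chern character nor its compatibility with Bott periodicity is needed.
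\end{abstract}

\section{Introduction}

Throughout, $M$ is a complete Riemannian manifold without boundary and $G$ is a separable locally compact group. We assume that $G$ acts on $M$ smoothly and isometrically, and that the action is proper and cocompact. An \emph{admissible completion} of $C_c(G)$ is a convolution algebra $\Bc=L^1(G,\sigma\,dg)$, where $dg$ is a right Haar measure and the weight $\sigma>0$ is continuous and submultiplicative. An invariant elliptic operator $D$ has an index $\mu(D)\in K_*(\Bc)$. When $D$ is differential of order one, it also defines a bimodule $(\Ec,\rho,D)$ over $\Ac=\cinfc(M)\rtimes G$ and $\Bc$. The Chern character $\ch(\Ec,\rho,D)\in HE_*(\Ac,\Bc)$ of this bimodule is given by a formula of JLO type \cite{JLO,P1}. Finally, a cut-off function on $M$ yields an idempotent $e\in\Ac$. We give a new proof of the main result of \cite{P}.

\begin{theorem}[Perrot]\label{tmain}
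For every $G$-invariant selfadjoint elliptic differential operator $D$ of order one, graded or not, and every admissible completion $\Bc$,
$$
\ch\circ\mu(D)=\ch(\Ec,\rho,D)\cdot\ch(e)\quad\mbox{in } HE_*(\Bc)\ .
$$
\end{theorem}

The proof in \cite{P} transforms the whole bivariant cocycle, by the retraction theory of \cite{P2}. The heat parameter is sent to $0$ to truncate the cocycle. The module is doubled to make $D$ invertible, the parameter is sent to $\infty$, and a double transgression replaces $D$ by its phase. A further homotopy of finitely summable modules leads to the index. The odd case is deduced from the compatibility of the bivariant character with Bott periodicity \cite{P1}.

The theorem, however, concerns the value of the cocycle on a single idempotent. This idempotent acts as an operator $p$ with coefficients in a Banach subalgebra of the analytic tensor algebra $\Tc\Bc$. Put $A=pDp+(1-p)D(1-p)$, and let $\Gamma$ be the grading. In the even case our proof is the chain of equalities in $HE_0(\Bc)$
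$$
\ch(\Ec,\rho,D)\cdot\ch(e)\ =\ \Tr\big(\Gamma p\,e^{-A^2}\big)\ =\ \ch\circ\mu(D)\ .
$$
The first equality is Stokes' formula on a strip. The second holds because the middle term is the trace of an index idempotent built from the heat operator. The odd case follows from the same Stokes formula, once the universal derivation is added to $D$. The heat parameter stays fixed, and the only operator ideal involved is the trace class.

The individual devices are known. For scalar coefficients the deformation of $D$ into $A$ is due to Getzler and Szenes \cite{GS}. The Gaussian integral and the closed one-form that we use come from Getzler \cite{Ge}, Jaffe \cite{Ja} and Carey, Phillips, Rennie and Sukochev \cite{CPRS}. The heat idempotent is that of Connes and Moscovici \cite{CM}; see \cite{PP} for its use with proper actions of Lie groups. Adding a derivation to $D$ is Quillen's superconnection idea \cite{Q}. Heat operators with noncommutative coefficients compute higher indices for discrete groups and \'etale groupoids in \cite{Lo,Wu,GL}, and a bounded analogue of the theorem in periodic cyclic homology is proved in \cite{P3}. Our contribution is to run the scalar argument over $\Tc\Bc$, on a noncompact manifold and for both parities at once. We know of no proof of Theorem \ref{tmain} in this generality other than that of \cite{P}.

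From \cite{P} we take only definitions, and all the estimates on the cocycle are proved below. The algebraic fact that the JLO formula is a chain map \cite{P1} gives the statement its meaning, but plays no role in the proof. Otherwise we use standard elliptic theory and standard facts on $K$-theory and its Chern character.

Section \ref{sent} fixes the cyclic homology conventions, and section \ref{sop} contains the analysis. In section \ref{sass} we represent $\mu(D)$ by functions of $A$. Section \ref{sbiv} recalls the bivariant character and puts the two parities in a common form. The theorem is proved in section \ref{sind}.

\section{Entire cyclic cohomology}\label{sent}

We follow \cite{CQ,Me}. Tensor products of Banach spaces are projective, and $\Rt=\cc\oplus R$ is the unitalization of an algebra $R$. The complex $X(R)$ consists of $R$ in even degree and of the commutator quotient $\Omega^1R_\nat$ in odd degree. Its boundaries are $x\mapsto\nat\dd x$ and $\nat x\,\dd y\mapsto[x,y]$. We write $\equiv$ for equality modulo boundaries.

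Let $\Omega^0\Bc=\Bc$ and $\Omega^n\Bc=\widetilde{\Bc}\hotimes\Bc^{\hotimes n}$. The analytic tensor algebra $\Tc\Bc$ consists of the series $x=\sum x_n$ of forms of even degree such that
$$
\|x\|_\lambda=\sum_n\lambda^n\|x_n\|<\infty\quad\mbox{for some }\lambda>0\ ,
$$
with the Fedosov product $x\odot y=xy-dx\,dy$. A subset is small if it is bounded for one of these norms. The map $x\mapsto x_0$ is a homomorphism onto $\Bc$, and $HE_*(\Bc)$ is the homology of $X(\Tc\Bc)$. The next lemma is a known property of $\Tc\Bc$, see \cite{Pu,Me}.

\begin{lemma}\label{lban}
For $0<\lambda\le1$, let $R_\lambda\subset\Tc\Bc$ be the Banach algebra of elements whose left multiplication on $\widetilde{\Tc\Bc}$ is bounded for $\|\cdot\|_\lambda$, with the operator norm. Then $\|x\|_\lambda\le\|x\|_{R_\lambda}\le2\|x\|_{2\lambda}$. Hence $\Tc\Bc$ is the inductive limit of the algebras $R_\lambda$ as $\lambda\to0$.
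\end{lemma}
\proof For the first inequality, multiply by $1$. If $x$ has degree $n$, the Leibniz rule expands $x\odot y$ into at most $n+2$ terms, each of norm at most $\lambda^n\|x\|\,\|y\|_\lambda$. Since $n+2\le2^{n+1}$, the second inequality follows. \cqfd

Let $\ell^1$ be the trace class operators on a Hilbert space, so that $K_*(\ell^1\hotimes\Bc)=K_*(\Bc)$. An invertible $U\in1+\ell^1\hotimes\Bc$ defines an odd class $[U]$. If the Hilbert space is graded and $e_-$ is the projection onto its odd part, an idempotent $W\in e_-+\ell^1\hotimes\Bc$ defines an even class, written $[W]$ for $[W]-[e_-]$. The Chern character is
\begin{equation}\label{ch}
\ch[W]=\Tr(\widehat W-e_-)\ ,\qquad \ch[U]=\frac1{\sqrt{2\pi i}}\,\nat\Tr\big(\widehat U^{-1}\dd\widehat U\big)\ ,
\end{equation}
where $\widehat W$ and $\widehat U$ are any idempotent and invertible lifts with coefficients in $\Tc\Bc$. Let us recall why the choice of lift is immaterial. If $y\in\ell^1\hotimes\Tc\Bc$ projects to zero, its norm in $\ell^1\hotimes R_\lambda$ tends to $0$ with $\lambda$, so $1+y$ is invertible. Therefore invertibles lift, two invertible lifts are joined by a segment of invertibles, and idempotent lifts of conjugate idempotents are conjugate.

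In \cite{P}, odd classes are loops of idempotents modulo constant loops, and the odd normalization is prescribed by Bott periodicity without being written out. This is the origin of the constant in (\ref{ch}), see \cite{P3,Cu}; we take $\sqrt{2\pi i}=\sqrt\pi\sqrt{2i}$. Loops correspond to invertibles by the usual suspension isomorphism \cite[\S8.2]{Bl}. Namely, write a loop based at $e_-$ as $Z_\alpha e_-Z_\alpha^{-1}$, where $Z_\alpha\in1+\ell^1\hotimes\Bc$ is a path of invertibles starting at $1$. The corresponding invertible is the \emph{holonomy}, that is, the $e_-$-block of the endpoint of $Z$.

\section{Operators with coefficients}\label{sop}

The operator $D$ acts on a $G$-equivariant hermitean bundle $E\to M$, and it is essentially selfadjoint on $\Hc=L^2(E)$ \cite{Ch}. For $j\in\zz$ let $\Hc^j$ be the Sobolev space with norm $\|(D+i)^j\xi\|$. By elliptic regularity, $\Hc^j$ agrees locally with the ordinary Sobolev space. Hence a compactly supported pseudodifferential operator of order $k$ is bounded from $\Hc^j$ to $\Hc^{j-k}$, and for $f\in\cinfc(M)$
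\begin{equation}\label{rel}
f:\Hc^{j+k}\to\Hc^j\quad\mbox{is of trace class when }k>\dim M\ .
\end{equation}

Let $\Vc$ be a Banach space. An \emph{operator of order $k$ with coefficients in $\Vc$} is a $\Vc$-valued sesquilinear form $\langle\eta,y\xi\rangle$ on $\bigcap_j\Hc^j$ which comes, for every $j$, from bounded maps
$$
\Hc^j\to\Hc^{j-k}\hotimes\Vc\ ,\quad\xi\mapsto y\xi\ ,\qquad\mbox{and}\qquad
\overline\Hc{}^j\to\overline\Hc{}^{j-k}\hotimes\Vc\ ,\quad\eta\mapsto\langle\eta,y\,\cdot\,\rangle\ .
$$
The norms of these maps define a Fr\'echet space $\Op^k(\Vc)$. We put $\Op=\bigcup_k\Op^k$, and call the elements of $\bigcap_k\Op^k$ \emph{smoothing}. Let $\Nc(\Vc)$ be the Fr\'echet space of all $y$ such that $(D+i)^jy(D+i)^j\in\ell^1\hotimes\Vc$ for every $j$.

These spaces are functorial in $\Vc$, and composition maps $\Op(\Vc)\times\Op(\Vc')$ to $\Op(\Vc\hotimes\Vc')$. Thus for a Banach algebra $\Lambda$ we get an algebra $\Op(\Lambda)$. Three properties will be used.
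\begin{itemize}
\item[(N1)] $\Nc(\Lambda)$ is a two-sided ideal. For $x\in\Op(\Lambda)$ and $y\in\Nc(\Lambda)$, the traces $\Tr(xy)$ and $\Tr(yx)$ are the images of one element of $\Lambda\hotimes\Lambda$ under $a\otimes b\mapsto ab$ and $a\otimes b\mapsto ba$. Both facts are immediate for $y=|\xi\rangle\langle\eta|\otimes b$, and follow in general by summation.
\item[(N2)] Call $y$ \emph{localized} if $y=fyf$ for some $f\in\cinfc(M)$. By (\ref{rel}), the product in either order of a localized operator and a smoothing operator lies in $\Nc(\Lambda)$.
\item[(N3)] Consider a compactly supported function from $G^n$ to scalar operators of order $k$, strongly continuous together with its adjoint on the Sobolev spaces. It defines an element of $\Op^k(\Bc^{\hotimes n})$, whose norms are bounded by the weighted integrals of the norms of its values. Indeed $\Hc^j\hotimes L^1$ is the space of $\Hc^j$-valued integrable functions.
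\end{itemize}

Let $\Sc$ be the algebra of entire functions which decrease rapidly on every horizontal strip. The functional calculus below is the wave operator calculus of \cite{CGT}.

\begin{lemma}\label{lcal}
Let $\Lambda$ be a unital Banach algebra and $A=D+V$ with $V\in\Op^0(\Lambda)$. The following holds, with bounds uniform for $V$ in a bounded set.
\begin{itemize}
\item[i)] There is a continuous homomorphism $\phi\mapsto\phi(A)$ from $\Sc$ to the smoothing operators, natural in $\Lambda$, with $A\phi(A)=(x\phi)(A)$. Every operator commuting with $A$ commutes with $\phi(A)$.
\item[ii)] For $0<v\le1$ the operators $e^{-vA^2}$ are $O(v^{-k/2})$ in $\Op^{-k}(\Lambda)$ for each $k\ge0$. They solve the heat equation with initial value $1$.
\item[iii)] Let $w_1,\ldots,w_n$ lie in a fixed bounded subset of $\Op^0(\Lambda)$, and let $v_l\ge0$ satisfy $\frac12\le v_0+\cdots+v_n\le1$. Then each seminorm in $\Op^{-k}(\Lambda)$ of
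\begin{equation}\label{prod}
e^{-v_0A^2}w_1e^{-v_1A^2}\cdots w_ne^{-v_nA^2}
\end{equation}
is at most $C^{n+1}$, with $C$ independent of $n$. The same holds in $\Nc(\Lambda)$ if $n\geq1$ and the $w_l$ are localized by a fixed $f$.
\item[iv)] If $y\in\Nc(\Lambda)$ commutes with $A$, then $\nat\Tr\big(y\,\dd\phi(A)\big)=\nat\Tr\big(y\,\phi'(A)\,\dd A\big)$.
\end{itemize}
\end{lemma}
\proof The group $e^{i\tau D}$ is unitary on each $\Hc^j$. The Dyson series in $V$ therefore defines a group $e^{i\tau A}\in\Op^0(\Lambda)$ with generator $iA$, whose $j$th norms are $O(e^{C_j|\tau|})$. Write $\phi(x)=\int\hat\phi(\tau)e^{i\tau x}d\tau$. Since $\hat\phi$ decreases faster than any exponential, we may set
$$
\phi(A)=\int_\rr\hat\phi(\tau)\,e^{i\tau A}\,d\tau\ .
$$
This is multiplicative in $\phi$, and integration by parts gives $A\phi(A)=\phi(A)A=(x\phi)(A)$. The identity
$$
(D+i)\phi(A)=(x\phi)(A)+(i-V)\phi(A)
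$$
and its mirror image show by induction that $\phi(A)$ is smoothing. They also bound $\phi(A)$ in $\Op^{-k}$ in terms of the operators $(x^l\phi)(A)\in\Op^0$ with $l\le k$. For $\phi=e^{-vx^2}$, rescaling $\tau$ by $\sqrt v$ shows that these operators are $O(v^{-l/2})$ and that $e^{-vA^2}\to1$ strongly. This proves ii). If $\partial$ is a commutator with an operator, or $\partial=\dd$, then
$$
\partial e^{i\tau A}=i\int_0^\tau e^{i\tau'A}\,(\partial A)\,e^{i(\tau-\tau')A}\,d\tau'\ .
$$
This completes i), and gives iv) by (N1).

In iii), some $v_l$ is at least $1/(2n+2)$. By ii), the corresponding heat operator is bounded in $\Op^{-k}$ by a power of $n+1$, while each other factor contributes a constant. In the localized case this heat operator stands next to a copy of $f$, and (\ref{rel}) applies. \cqfd

By ii), the heat operators of two such operators are related by Duhamel's formula
\begin{equation}\label{duh}
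e^{-vA'^2}-e^{-vA^2}=-\int_0^ve^{-v'A'^2}\,(A'^2-A^2)\,e^{-(v-v')A^2}\,dv'\ .
\end{equation}
We write $\langle w_1,\ldots,w_n\rangle$ for the integral of (\ref{prod}) over the simplex $\sum v_l=1$, in the case $A=D$. The simplex has volume $1/n!$.

\section{Analytic assembly map}\label{sass}

The product of $\Bc$ is $(b_1b_2)(g)=\int b_1(h)b_2(gh^{-1})dh$. Let $r(g)$ be the pullback of sections by $g$, so that $r(h)r(gh^{-1})=r(g)$. Fix a cut-off function $c\in\cinfc(M)$, with $c\ge0$ and $\int_Gc(gx)^2dg=1$. For an invariant properly supported pseudodifferential operator $T$, put
$$
\theta(T)(g)=c\,T\,r(g)\,c\ .
$$
By (N3) this is a localized element of $\Op(\Bc)$, and it lies in $\Nc(\Bc)$ if $T$ is smoothing. The relation $\int r(h)c^2r(h)^{-1}dh=1$ shows that $\theta$ is a homomorphism. In particular $p_0=\theta(1)$ is an idempotent, and $[D,p_0]$ has order zero. Since $D$ is differential of order one, $cDc=\frac12(c^2D+Dc^2)$. Hence $\int r(h)\,cDc\,r(h)^{-1}dh=D$, that is,
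\begin{equation}\label{pDp}
p_0Dp_0=\theta(D)\ .
\end{equation}

Suppose that $\Hc=\Hc_+\oplus\Hc_-$ is graded. Given operators $Q$ from $\Hc_+$ to $\Hc_-$ and $P$ from $\Hc_-$ to $\Hc_+$, set $S_+=1-PQ$, $S_-=1-QP$ and
$$
\Phi(Q,P)=\begin{pmatrix}S_+^2&S_+P\\(1+S_-)S_-Q&-S_-^2\end{pmatrix}\ .
$$
Then $e_-+\Phi$ is the product of the column $(S_+,(1+S_-)Q)^t$ by the row $(S_+,P)$. The product in the other order is $1$, so $e_-+\Phi$ is idempotent.

We now recall the definition of the index \cite[\S3]{P}. In the even case,
$$
\mu(D)=[\,e_-+\theta\,\Phi(D_+\delta_1,P)\,]\ ,
$$
where $\delta_m$ is an invariant properly supported operator with symbol $(1+|\xi|^2)^{-m/2}$ and $P$ is an invariant properly supported parametrix of $D_+\delta_1$. In the odd case one takes the even operator $D'$ on $\rr\times M$ with $D'_+=-i\partial_y+iD$, which is invariant under $\zz\times G$. Its index gives a loop of idempotents through the map $b\mapsto\sum_nb(n)e^{in\alpha}$, and $\mu(D)$ is the class of this loop. The signs of $-i\partial_y$ and of $\alpha$ are left implicit in \cite{P}; we fix them as just written.

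Let $R$ be a Banach algebra. Let $p\in\Op^0(R)$ be a localized idempotent, even if $\Hc$ is graded, such that $[D,p]\in\Op^0(R)$. Put
$$
q=2p-1\ ,\qquad A=D+q[D,p]=pDp+(1-p)D(1-p)\ .
$$
Lemma \ref{lcal} applies to $A$ with $\Lambda=\Rt$. As $A$ commutes with $p$, so does $\phi(A)$, and $p\,\phi(A)\in\Nc(R)$ by (N2).

In the even case let $P_A$ be the block of $\int_0^{1/2}Ae^{-vA^2}dv$ going from $\Hc_-$ to $\Hc_+$. For the pair $(A_+,P_A)$, the operators $S_\pm$ are the diagonal blocks of $e^{-A^2/2}$. We obtain an idempotent $W(p)\in e_-+\Nc(R)$ whose trace is a heat supertrace:
\begin{equation}\label{W}
W(p)=e_-+p\,\Phi(A_+,P_A)\ ,\qquad\Tr\big(W(p)-e_-\big)=\Tr\big(\Gamma p\,e^{-A^2}\big)\ .
\end{equation}
In the odd case we obtain an invertible $U(p)\in1+\Nc(R)$:
\begin{equation}\label{U}
U(p)=1+p\,(h-1)(A)\ ,\qquad h(x)=-\exp(-i\pi\erf x)\ .
\end{equation}
Here $\erf x=\frac2{\sqrt\pi}\int_0^xe^{-y^2}dy$, so that $h^{\pm1}-1=O(|e^{-x^2}|)$ on horizontal strips.

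\begin{proposition}\label{pass}
One has $\mu(D)=[W(p_0)]$ in the even case and $\mu(D)=[U(p_0)]$ in the odd case.
\end{proposition}
\proof \emph{Even case.} The operators $D_+\delta_m$, $0\le m\le1$, with $\delta_0=1$, form a continuous elliptic family. The symbolic construction gives parametrices and smoothing remainders which depend continuously on $m$. So we may replace $D_+\delta_1$ by $D_+$ in the definition of $\mu(D)$.

Now work in the algebra $p_0\Op(\Bc)p_0$, whose unit is $p_0$. By (\ref{pDp}) we have $\theta(D_+)=p_0A_+$. This operator has two inverses modulo $\Nc(\Bc)$, namely $\theta(P)$ and $p_0P_A$, and every point of the segment between them is another one. Each entry of $\Phi$ contains a factor $S_\pm$. Hence $e_-+\Phi$ is a polynomial path of idempotents in $e_-+\Nc(\Bc)$, which ends at $W(p_0)$.

\emph{Odd case.} Apply the even case to $D'$, with the completion $\ell^1(\zz)\hotimes\Bc$ and a product cut-off function $c_1(y)c(x)$. Put $\xi_s(y)=c_1(y)e^{isy}$. After evaluation at $\alpha$, the map $\theta$ of the group $\zz$ sends $1$ to the projection whose range has the orthonormal basis $\xi_s$, $s\in2\pi\zz-\alpha$. It sends $-i\partial_y$ to the operator $\xi_s\mapsto s\xi_s$. Thus $\theta(D'_\pm)$ is the direct sum over these $s$ of the operators $p_0(s\pm iA)$, and $\mu(D)$ is the class of the loop
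\begin{equation}\label{loop}
\alpha\ \mapsto\ e_-+\sum_{s\in2\pi\zz-\alpha}|\xi_s\rangle\langle\xi_s|\otimes Y(s)\ ,\qquad Y(s)=p_0\,\Phi_s(A)\ .
\end{equation}
Here $\Phi_s\in M_2(\Sc)$ is the matrix $\Phi(Q,P)$ of the functions of $x$
$$
Q=s+ix\ ,\qquad S_\pm=S=e^{-(s^2+x^2)/2}\ ,\qquad P=(1-S)/Q\ .
$$
The path $Y$ decreases rapidly in $\ell^1\hotimes\Bc$. For $0\le a\le1$, replace $Y(s)$ by $Y(s/(1-a|s|))$ when $a|s|<1$, and by $0$ otherwise. This is a homotopy of (\ref{loop}). At $a=1$ and for $\alpha\in[-\pi,\pi]$, only the term $s=-\alpha$ remains, and we may then deform the unit vector $\xi_s$ into $\xi_0$. So $\mu(D)$ is the holonomy of the loop $e_-+Y(s)$, with $s$ running from $+\infty$ to $-\infty$.

This holonomy is computed on functions of $x$. Let $W_s=e_-+\Phi_s$, and solve $\dot Z_s=[\dot W_s,W_s]Z_s$ with $Z_{+\infty}=1$; the dot is $\partial_s$. Then $W_s=Z_se_-Z_s^{-1}$. As $\dot W_s$ has Gaussian decay in $(s,x)$ on strips, $Z_s^{\pm1}-1$ is a continuous path in $M_2(\Sc)$ for $s\in[-\infty,+\infty]$. The invertibles $1+p_0(Z_s-1)(A)$ therefore trivialize our loop. It remains to see that the lower right entry of $Z_{-\infty}$ is $h$.

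By analyticity we may take $x$ real and nonzero. Then $W_s=\mathbf a\mathbf b$ and $\mathbf b\mathbf a=1$, where
$$
\mathbf a=\Big(\frac S{(1+S)Q}\,,\ 1\Big)^t\ ,\qquad\mathbf b=\big((1+S)SQ\,,\ 1-S^2\big)\ ,\qquad
\mathbf b\,\dot{\mathbf a}=\frac{S\dot S}{1+S}-\frac{S^2}Q\ .
$$
The second column of $Z_s$ is $\mathbf a\exp\int_s^\infty\mathbf b\,\dot{\mathbf a}$. The term $S\dot S/(1+S)$ is odd in $s$, so the required entry is
$$
\exp\Big(-\int_\rr\frac{e^{-s^2-x^2}}{s+ix}\,ds\Big)=\exp\big(i\pi(\sgn x-\erf x)\big)=h(x)\ .
$$
This proves the proposition. \cqfd

\section{Bivariant Chern character}\label{sbiv}

The crossed product $\Ac$ consists of the continuous functions $G\to\cinfc(M)$ with compact support in $G\times M$. A subset is small if it has a common compact support and each derivative along $M$ is uniformly bounded on it. The bimodule $(\Ec,\rho,D)$ is $\Ec=\Hc\hotimes\Bc$, with the homomorphism $\rho(a)(g)=a(g)r(g)$. The idempotent $e(g,x)=c(x)c(gx)$ satisfies $\rho(e)=p_0$. One lifts $\rho$ to the homomorphism of Fedosov algebras $\rho_*(a_0da_1\ldots da_n)=\rho(a_0)\,d\rho(a_1)\ldots d\rho(a_n)$. As a function on $G^{n+1}$, this operator is
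\begin{equation}\label{rho}
(g_0,\ldots,g_n)\ \mapsto\ a_0(g_0)r(g_0)\cdots a_n(g_n)r(g_n)\ ,
\end{equation}
with the factor of index $0$ omitted when $a_0=1$.

\begin{lemma}\label{lrho}
For every small subset of $\Tc\Ac$ there are $\lambda$ and $f$ such that $\rho_*$ and $[D,\rho_*(\cdot)]$ map it to bounded subsets of $\Op^0(R_\lambda)$, localized by $f$.
\end{lemma}
\proof The small subsets of $\Tc\Ac$ are generated by the forms $a_0da_1\ldots da_n$ of all even degrees, with the $a_l$ in a small subset of $\Ac$ (or $a_0=1$). Let $L\times K\subset G\times M$ be a common compact support. The operator (\ref{rho}) equals $F\,r(g_n\cdots g_0)$, where $F$ is supported in $K$ and is a product of at most $n+1$ translates of the functions $a_l(g_l)$.

The action is isometric, and a derivative of order $j$ affects at most $j$ of these factors. Hence $\|F\|_{C^j}\le C_j(n+1)^jC^{n+1}$, with $C$ independent of $j$. The commutator with $D$ replaces $F$ by the symbol of $D$ at $dF$, which obeys similar bounds. Now integrate over $L^{n+1}$ using (N3), and recall that $\Omega^n\Bc\to R_\lambda$ has norm at most $2(2\lambda)^n$. One small value of $\lambda$ then works for all $j$. For $f$, take a function equal to $1$ near $K\cup LK$. \cqfd

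The class $\ch(\Ec,\rho,D)$ is represented by a chain map $\chi$ from the entire $(b+B)$-complex of $\Tc\Ac$ to $X(\Tc\Bc)$ \cite[\S4]{P}. We take the heat parameter equal to $1$; any other value amounts to rescaling $D$. Write $\rho_l=\rho_*(x_l)$ and $w_l=[D,\rho_l]$. For even $n$, the value of $\chi$ on $x_0\dd x_1\ldots\dd x_n$ is
\begin{gather}
\sum_{l=0}^n(-1)^l\Tr\big(\Gamma\langle w_{l+1},\ldots,w_n,\rho_0,w_1,\ldots,w_l\rangle\big)\ ,\label{chi0}\\
\sqrt{2i}\,\sum_{l=1}^n(-1)^{l-1}\,\nat\Tr\big(\langle w_{l+1},\ldots,w_n,\rho_0,w_1,\ldots,w_{l-1}\rangle\,\dd\rho_l\big)\label{chi1}
\end{gather}
in the even and the odd case respectively. For odd $n$ the two expressions are interchanged, up to signs and normalization. By Lemmas \ref{lrho} and \ref{lcal}~iii), they are $O(C^n/n!)$ in $X(R_\lambda)$ when the $x_l$ range over a small set. (An entry $\rho_0=1$ only merges two heat operators.) Entire chains grow at most like $[n/2]!\,C^n$, so $\chi$ is bounded.

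Let $\eh\in\Tc\Ac$ be the canonical idempotent lift of $e$. The cup-product in Theorem \ref{tmain} is the class of
\begin{equation}\label{cup}
\zeta=\chi(\eh)+\sum_{k\ge1}(-1)^k\frac{(2k)!}{k!}\,\chi\big((\eh-\tfrac12)(\dd\eh)^{2k}\big)\ ,
\end{equation}
which is the value of $\chi$ on the usual $(b+B)$-cycle of $\eh$. From now on we put $p=\rho_*(\eh)$, and we fix $R=R_\lambda$ so that $p$ and $[D,p]$ lie in $\Op^0(R)$. Thus $p$ is a localized idempotent lifting $p_0$.

To treat both parities together, we define algebras $\Omega\subset\Lambda$, an operator $\DD$, a grading $\Gamma$ and a trace $\tr$.

\medskip
\noindent$\bullet$ \emph{Even case.} Take $\Omega=\Lambda=\Rt$ and $\DD=D$, and let $\tr y$ be the trace of the $R$-component of $y$.

\medskip
\noindent$\bullet$ \emph{Odd case.} Let $\Lambda=\Rt\oplus(\Rt\hotimes\Rt)$, where the bimodule $\Rt\hotimes\Rt$ has square zero, and let $\nabla=1\otimes1$. The formula $\dd x=[\nabla,x]$ identifies $\Omega^1R$ with an ideal of $\Lambda$. Put $\Omega=\Rt\oplus\Omega^1R$. Replace $\Hc$ by $\Hc\otimes\cc^2$, with Pauli matrices $\gamma_1,\gamma_2,\Gamma$ such that $\gamma_1\gamma_2=i\Gamma$. Set
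$$
\DD=\gamma_2D+\gamma_1\nabla\ ,\qquad\tr y=\frac1{\sqrt{2i}}\,\nat\Tr(y_1)\ ,
$$
where $y_1$ is the $\Omega^1R$-component of $y$. Lemma \ref{lcal} is applied with $\gamma_2D$ in place of $D$.

\medskip
In both cases $\DD^2=D^2$, the grading $\Gamma$ anticommutes with $\DD$, and $\ww=[\DD,p]$ is a localized element of $\Op^0(\Omega)$. The trace $\tr$ ignores the scalar component of an operator, which need not be of trace class. This convention takes care of the noncompactness of $M$.

\begin{lemma}\label{lcom}
i) If $y\in\Nc(\Omega)$ and $x\in\Op(\Omega)+\cc\DD$, then $\tr[x,y]\equiv0$.\\
ii) With $2k$ entries in the bracket, one has
$$
\zeta\equiv\sum_{k\ge0}(-1)^k\frac{(2k)!}{k!}\,\tr\big(\Gamma(p-\tfrac12)\langle\ww,\ldots,\ww\rangle\big)\ .
$$
\end{lemma}
\proof i) In the even case, $\Tr[x,y]$ is the boundary of $\nat\Tr(x\,\dd y)$ by (N1). In the odd case, (N1) gives $\tr[x,y]=0$ for $x\in\Op(\Omega)$. Moreover $\Tr[\gamma_1\nabla,y]=\dd\Tr(\gamma_1y_0)$, where $y_0$ is the $\Rt$-component of $y$.

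The space of boundaries need not be closed, so we record the following. Each primitive just found is the trace of the product $xy$ with the coefficients left unmultiplied at one place, or the trace of $\gamma_1y_0$. The estimates of Lemma \ref{lcal} therefore apply to the primitives as well. This allows us to sum and integrate the congruences below.

ii) In (\ref{chi0}), bring $\rho_0$ to the front by i). Moving $n-l$ odd factors past $\Gamma$ cancels the sign $(-1)^l$, and the $l$th term becomes
$$
\Tr\big(\Gamma\rho_0\langle w_1,\ldots,w_l,1,w_{l+1},\ldots,w_n\rangle\big)\ .
$$
Inserting $1$ multiplies the integrand of $\langle w_1,\ldots,w_n\rangle$ by $v_l$, and $\sum v_l=1$. So the sum over $l$ is $\Tr(\Gamma\rho_0\langle w_1,\ldots,w_n\rangle)$.

The same rotation turns (\ref{chi1}) into
$$
\sqrt{2i}\,\sum_l(-1)^{l-1}\,\nat\Tr\big(\rho_0\langle w_1,\ldots,w_{l-1},\dd\rho_l,w_{l+1},\ldots,w_n\rangle\big)\ .
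$$
On the other hand $\ww=\gamma_2[D,p]+\gamma_1\dd p$. The term of $\langle\ww,\ldots,\ww\rangle$ with $\dd p$ in position $l$ carries the matrix $\gamma_2^{l-1}\gamma_1\gamma_2^{n-l}=(-1)^{l-1}i\Gamma$, whose trace against $\Gamma$ is $(-1)^{l-1}2i$. So the two expressions agree.

For $k=0$, replacing $p$ by $p-\frac12$ only adds a scalar operator, which $\tr$ ignores. \cqfd

\section{Index theorem}\label{sind}

Put $V=q\ww$ and $\DD_u=\DD+uV$ for $0\le u\le1$. From $p\ww=\ww(1-p)$ one gets $[\DD_u,p]=(1-u)\ww$. In particular $\DD_1$ commutes with $p$.

\begin{proposition}\label{pms}
One has $\zeta\equiv\tr\big(\Gamma p\,e^{-\DD_1^2}\big)$.
\end{proposition}
\proof For $(s,u)\in\rr\times[0,1]$ let $\FF=\DD_u+s\Gamma q$ and $H_v=e^{-v\FF^2}$. Since $\Gamma$ anticommutes with $\DD_u$ and $q^2=1$,
\begin{equation}\label{sq}
\FF^2=\DD_u^2+s^2-2s(1-u)\Gamma\ww\ .
\end{equation}
The operators $H_v$ have coefficients in $\Omega$. In the odd case this follows from (\ref{duh}), because $\FF^2$ differs from the square of the $\Rt$-component of $\FF$ by an operator with coefficients in the ideal $\Omega^1R$. Furthermore $\FF^2-D^2-s^2$ is localized, so $H_1-e^{-D^2-s^2}\in\Nc(\Omega)$ by (\ref{duh}) and (N2). We may therefore define
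$$
I(s,u)=\tr(\Gamma q\,H_1)\ ,\qquad J(s,u)=\tr(V H_1)\ .
$$

The one-form $I\,ds+J\,du$ is closed modulo boundaries. Indeed, with braces denoting anticommutators, (\ref{duh}) and Lemma \ref{lcom}~i) give
\begin{align*}
\partial_uI&=-\int_0^1\tr\big(\Gamma q\,H_v\{\FF,V\}H_{1-v}\big)\,dv\ ,\\
\partial_sJ&\equiv-\int_0^1\tr\big(\{\FF,\Gamma q\}H_vVH_{1-v}\big)\,dv\ .
\end{align*}
As $\FF$ commutes with $H_v$, it follows that
\begin{equation}\label{closed}
\partial_uI-\partial_sJ\equiv\int_0^1\tr\big[\,\FF,\ \Gamma q\,H_vVH_{1-v}\big]\,dv\equiv0\ .
\end{equation}

Next we bound these terms. By (\ref{sq}) and iteration of (\ref{duh}), $e^{vs^2}H_v$ is a series of products of type (\ref{prod}), built from the heat operators of $\DD_u$ and from $2s(1-u)\Gamma\ww$. By Lemma \ref{lcal}, $H_v$ is $O(e^{-vs^2+C|s|})$ in $\Op^0$, and also in every $\Op^{-k}$ when $v\ge\frac12$. In each integrand above, one of $v$ and $1-v$ is at least $\frac12$, and the corresponding heat operator is cyclically adjacent to a localized factor. Hence $J$, the terms of (\ref{closed}) and their primitives are $O(e^{-s^2+C|s|})$, uniformly in $u$. The series gives the same bound for $I$. Integrating (\ref{closed}) over the strip, we obtain
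\begin{equation}\label{stokes}
\int_\rr I(s,0)\,ds\equiv\int_\rr I(s,1)\,ds\ .
\end{equation}

At $u=0$ the series reads $H_1=e^{-s^2}\sum_n(2s)^n\langle\Gamma\ww,\ldots,\Gamma\ww\rangle$. The terms with odd $n$ integrate to zero. For $n=2k$, the factors $\Gamma$ contribute $(-1)^k$, and
$$
\int_\rr e^{-s^2}(2s)^{2k}ds=\sqrt\pi\,\frac{(2k)!}{k!}\ .
$$
By Lemma \ref{lcom}~ii), the left side of (\ref{stokes}) is thus congruent to $2\sqrt\pi\,\zeta$.

At $u=1$ we have $H_1=e^{-s^2}e^{-\DD_1^2}$, so the right side of (\ref{stokes}) equals
$$
2\sqrt\pi\,\tr\big(\Gamma p\,e^{-\DD_1^2}\big)-\sqrt\pi\,\tr\big(\Gamma e^{-\DD_1^2}\big)\ .
$$
The last trace is a boundary. Indeed $\tr(\Gamma e^{-\DD_u^2})$ vanishes at $u=0$, where the operator is scalar, and
$$
\partial_u\tr\big(\Gamma e^{-\DD_u^2}\big)=\int_0^1\tr\big[\,\DD_u,\ \Gamma e^{-v\DD_u^2}Ve^{-(1-v)\DD_u^2}\big]\,dv\equiv0\ .
$$
This proves the proposition. \cqfd

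\noindent{\it Proof of Theorem \ref{tmain}:} The functional calculus is natural under the homomorphism $R\to\Bc$. Hence $W(p)$ and $U(p)$ are lifts of $W(p_0)$ and $U(p_0)$, which represent $\mu(D)$ by Proposition \ref{pass}.

In the even case $\DD_1=A$. Proposition \ref{pms}, (\ref{W}) and (\ref{ch}) give
$$
\zeta\equiv\Tr\big(\Gamma p\,e^{-A^2}\big)=\Tr\big(W(p)-e_-\big)=\ch\circ\mu(D)\ .
$$

In the odd case $\DD_1=\gamma_2A+\gamma_1(\nabla+q\,\dd p)$, so that
$$
\DD_1^2=A^2+i\Gamma\big(\dd A+[q\,\dd p,A]\big)\ .
$$
Apply (\ref{duh}). The commutator does not contribute to the trace, because $p\,e^{-A^2}$ commutes with $A$. Proposition \ref{pms} becomes
\begin{equation}\label{odd}
\zeta\equiv-\sqrt{2i}\ \nat\Tr\big(p\,e^{-A^2}\dd A\big)\ .
\end{equation}
Now let $U=U(p)$. The term of $\nat\Tr(U^{-1}\dd U)$ which contains $\dd p$ vanishes, since $\dd p$ is off-diagonal with respect to $p$ and the other factors commute with $p$. Write $h-1=\phi_1\phi_2$ with $\phi_2=e^{-x^2/2}$ and $\phi_1\in\Sc$. The Leibniz rule and Lemma \ref{lcal}~iv) yield
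\begin{align*}
\nat\Tr(U^{-1}\dd U)&=\nat\Tr\big(p\,(\phi_2/h)(A)\,\dd\phi_1(A)\big)+\nat\Tr\big(p\,(\phi_1/h)(A)\,\dd\phi_2(A)\big)\\
&=\nat\Tr\big(p\,(h'/h)(A)\,\dd A\big)\ .
\end{align*}
Finally $h'/h=-2i\sqrt\pi\,e^{-x^2}$. After division by $\sqrt{2\pi i}$ we recover the right side of (\ref{odd}), so $\zeta$ represents $\ch\circ\mu(D)$ by (\ref{ch}). \cqfd

\begin{remark}\textup{The argument applies to $tD$ for every $t>0$, and $\mu(tD)=\mu(D)$. So the chain (\ref{cup}) built from $tD$ represents $\ch\circ\mu(D)$ for all $t$, with no appeal to a transgression of $\chi$. For Dirac operators, the limit of this chain as $t\to0$ is the fixed point formula of \cite[Corollary 5.3]{P}. That limit is a separate local computation, which we do not repeat.}
\end{remark}

\end{document}
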